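# Strong versus Empirical Coordination: A Classification of Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Empirical coordination asks the nodes of a network to produce actions with a prescribed joint type, whereas strong coordination asks for actions that are close to i.i.d. in total variation. Cuff, Permuter and Cover conjectured that the two tasks need the same rates when common randomness is unlimited. We determine exactly which networks of noiseless links have this property, allowing every node to act. The two regions coincide for all finite alphabets and source distributions if and only if every link that leaves a source node has all the source nodes among its two endpoints. In particular, they coincide in every single-source network, whether or not either region is known. When the condition fails, an explicit target separates the regions, even if all other links carry interactive communication at a small positive rate. We also show that the regions coincide in every network once total variation is replaced by $E_{\gamma_n}$, for any subexponential $\gamma_n\to\infty$.

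**Index Terms:** Coordination capacity, channel synthesis, resolvability, $E_\gamma$ metric, common randomness.

## I. Introduction

*Coordination capacity* was proposed by Cuff, Permuter and Cover [1] to describe the dependence that rate-limited communication can create in a network. Some nodes observe memoryless sources, and the actions chosen across the network should follow a target distribution jointly with those sources. Under *empirical* coordination the joint type must approach the target, which includes network rate-distortion theory as a special case. Under *strong* coordination the whole block must be statistically indistinguishable from independent samples of the target. This requirement arises in channel simulation [2], [3] and in compression with realism constraints [4].

Conjecture 1 of [1] states that the two capacity regions are equal in every network when common randomness is unlimited. For a single link this is the reverse Shannon theorem [2]. The closest result to ours is due to Yassaee, Gohari and Aref [5], who proved the equality for two nodes with any finite number of rounds. Strong coordination has also been studied in line networks [6], and special cases with a noisy link support the conjecture [7]. These works proceed through single-letter characterizations. That route is unavailable for most networks: already for one source with links to two other nodes, [1] gives only bounds on the empirical region.

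In this paper we compare the two regions without computing either.

1. In every network, the empirical region equals the region for approximation in $E_{\gamma_n}$, however slowly $\gamma_n$ diverges (Section III).
2. In every network with one source node, the empirical and strong regions are equal (Section IV).
3. If a link leaves a source node and some other source node is not an endpoint of that link, then the regions differ for a suitable source, whatever other links are present (Section V).

The remaining networks reduce to the two-node case or have no useful communication, so these results give a complete classification (Theorem 4).

The first two results rest on the main idea of Liu, Cuff and Verdú [8]. Approximation in $E_\gamma$ tolerates a likelihood ratio up to $\gamma$, so it is much easier to obtain than approximation in total variation. The factor $\gamma$ can then be paid for by drawing somewhat more than $\gamma$ independent candidates, as in their proof of the mutual covering lemma. We apply this idea to entire network codes. An empirical code can be modified to approximate the product target in $E_\gamma$ with constant $\gamma$, and a lone source node can remove that factor with $O(\log n)$ bits.

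By the first result, a converse has to detect a discrepancy of bounded relative entropy. We construct a target for which every rate-optimal code must process the time indices in pairs, which doubles the variance of one linear statistic of the joint type. That short blocks can be useful with correlated sources is known from Shirani and Pradhan [9], following Wagner, Kelly and Altuğ [10]. Our structural argument proves a version of the Friedgut–Kalai–Naor theorem [11] that tolerates $o(n)$ bits of side information, using the pinning technique of [12], [13]. The last step is related to the anticoncentration arguments for the gap-Hamming problem [14], [15].

## II. Preliminaries

All source and action alphabets are finite, and logarithms are binary. For matrices, $\|\cdot\|$ is the Frobenius norm.

### A. The $E_\gamma$ Metric

For distributions $P,Q$ on a finite set and $\gamma\ge1$, let
$$E_\gamma(P\|Q):=\max_{\mathcal A}\{P(\mathcal A)-\gamma Q(\mathcal A)\}=1-\sum_x\min\{P(x),\gamma Q(x)\}.\tag{1}$$
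Thus $E_1$ is the total variation distance.

**Proposition 1** ([8, Section II]). *Taking marginals does not increase $E_\gamma(P\|Q)$, and attaching the same conditional distribution to $P$ and $Q$ leaves it unchanged. Moreover,*
$$E_{\gamma_1\gamma_2}(P\|Q)\le E_{\gamma_1}(P\|P')+\gamma_1E_{\gamma_2}(P'\|Q),\tag{2}$$
$$E_\gamma(P\|Q)\log\gamma\le D(P\|Q)+2e^{-1}\log e.\tag{3}$$

### B. Random Subsets and Couplings

Let $B$ be a vector of $N$ independent fair bits, and let $K$ be any random variable. Give the coordinates i.i.d. uniform labels in $[0,1]$, independent of everything else. Let $A_u$ be the set of coordinates with label below $u$, and put $O_u:=(A_u,B_{A_u})$. Write $O_u^{-s}$ for $O_u$ with coordinate $s$ deleted. Differentiating the polynomial $\Psi_K(u):=Nu-H(B_{A_u}|K,A_u)$, as in the area theorem [16], gives
$$\Psi_K'(u)=\sum_s\big[1-H(B_s|K,O_u^{-s})\big],\qquad (1-u)^2\Psi_K''(u)=\sum_{s\ne s'}I(B_s;B_{s'}|K,O_u).\tag{4}$$
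Hence $\Psi_K$ is convex and nondecreasing, with $\Psi_K(0)=0$ and $\Psi_K(1)=I(B;K)$. In particular,
$$\frac{\Psi_K(u)}{u}\le\Psi_K'(u)\le\frac{I(B;K)}{1-u}.\tag{5}$$

We also use *Marton's inequality* [17]. If $Q$ is a product distribution on $N$ coordinates, then any $P$ can be coupled with $Q$ so that the expected Hamming distance is at most $\sqrt{ND(P\|Q)/(2\log e)}$.

### C. The Coordination Problem

**Definition 2.** A *network* consists of a finite set of nodes, a subset of *source nodes*, and a finite ordered list of directed links, each joining two distinct nodes. Links may repeat, so interaction is allowed.

Each source node observes its own component of $X^n\sim Q_{\mathsf X}^{\otimes n}$, and all nodes share an independent random variable $\omega$. In an *$(n,R)$-code* the links are used in order, and the message on link $\ell$ takes at most $2^{nR_\ell}$ values. Each node then outputs $n$ actions. Messages and actions are functions of $\omega$, the node's source if it has one, and the messages it has received.

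Let $Y^n$ collect all the actions, and let $P_n$ be the law of $(X^n,Y^n)$. A *target* is a per-letter distribution $\pi=Q_{\mathsf X}\pi_{\mathsf{Y|X}}$. We write $R+\eta$ for the vector obtained by adding $\eta$ to every rate.

**Definition 3.** The region $\mathcal C_{\rm emp}$ is the closure of the set of pairs $(R,\pi)$ admitting $(n,R)$-codes whose joint type converges to $\pi$ in probability. For a sequence $(\gamma_n)$, the region $\mathcal C_{(\gamma_n)}$ is defined in the same way with the requirement
$$E_{\gamma_n}(P_n\|\pi^{\otimes n})\to0.\tag{6}$$
The strong coordination region $\mathcal C_{\rm str}$ is the case $\gamma_n\equiv1$.

**Theorem 4.** *For any network, the following are equivalent.*

1. *$\mathcal C_{\rm str}=\mathcal C_{\rm emp}$ for all finite alphabets and all $Q_{\mathsf X}$.*
2. *Every link that leaves a source node has all the source nodes among its two endpoints.*

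Section IV shows that 2) implies 1), and Section V proves the converse.

## III. Coordination under the $E_\gamma$ Metric

We first turn an empirical code into one that approximates a product distribution in both directions.

**Lemma 5.** *Let $(R,\pi)\in\mathcal C_{\rm emp}$ and $0<\eta<1$. There are a target $\bar\pi$ with $E_1(\bar\pi\|\pi)\le\eta$ and a sequence of $(n,R+\eta)$-codes such that*
$$\sup_nD(P_n\|\bar\pi^{\otimes n})<\infty,\tag{7}$$
$$\lim_{\gamma\to\infty}\limsup_{n\to\infty}E_\gamma(\bar\pi^{\otimes n}\|P_n)=0.\tag{8}$$

*Proof.* Discard the source letters of probability zero, and let $d$ be the number of remaining pairs $(x,y)$. Choose a $(k,R+\eta)$-code whose expected joint type $\pi_1$ is within $\alpha:=\eta/2$ of $\pi$. Let $\pi_0$ be the product of $Q_{\mathsf X}$ with the uniform distribution on actions, and set $\bar\pi:=(1-\alpha)\pi_1+\alpha\pi_0$.

At blocklength $n$, use the common randomness to permute the time indices uniformly. Run $\lfloor(1-\alpha)n/k\rfloor$ independent copies of the chosen code. At the remaining $r=\alpha n+O(1)$ times, output independent uniform actions. Both $P_n$ and $\bar\pi^{\otimes n}$ are exchangeable, so their likelihood ratio equals that of the vector $\Gamma\in\mathbb Z^d$ of joint counts.

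Under $P_n$ we have $\Gamma=\Gamma_1+\Gamma_0$, where $\Gamma_1$ is a sum of bounded i.i.d. vectors and $\Gamma_0$ is an independent multinomial vector with parameters $(r,\pi_0)$. Thus $\mathbb E\|\Gamma-n\bar\pi\|^2=O(n)$. By Stirling's formula, if $q$ has full support, the multinomial probability of any count vector $z$ with $m\ge1$ trials satisfies
$$c_1m^{-\frac{d-1}2}e^{-c_2\|z-mq\|^2/m}\le{\rm Mult}_{m,q}(z)\le c_3m^{-\frac{d-1}2},\tag{9}$$
with positive constants depending only on $q$.

Apply the upper bound to $\Gamma_0$ and the lower bound to $\bar\pi^{\otimes n}$. The log-likelihood ratio is then at most $O(1+\|\Gamma-n\bar\pi\|^2/n)$, which proves (7).

For (8), fix $b>0$ and a count vector $z$ with $\|z-n\bar\pi\|\le b\sqrt n$. With probability at least $1/2$, $\Gamma_1$ is within $O(\sqrt n)$ of its mean. In that event $z-\Gamma_1$ sums to $r$ and is within $O(\sqrt n)$ of $r\pi_0$, so it is nonnegative for large $n$. By (9),
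$$P_n[\Gamma=z]\ge c(b)\,\bar\pi^{\otimes n}[\Gamma=z]$$
for some $c(b)>0$. For $\gamma\ge1/c(b)$, Chebyshev's inequality now bounds the limit superior in (8) by $b^{-2}$. ∎

**Theorem 6.** *In every network, $\mathcal C_{(\gamma_n)}=\mathcal C_{\rm emp}$ whenever $\gamma_n\to\infty$ and $\log\gamma_n=o(n)$. Also, $\mathcal C_{\rm str}\subseteq\mathcal C_{\rm emp}$.*

*Proof.* The inclusion $\mathcal C_{\rm emp}\subseteq\mathcal C_{(\gamma_n)}$ follows from (7) and (3). Conversely, let $\mathcal A$ be the event that the type is at least a fixed distance from $\pi$. Then
$$P_n(\mathcal A)\le\gamma_n\pi^{\otimes n}(\mathcal A)+E_{\gamma_n}(P_n\|\pi^{\otimes n}).$$
Under (6), both terms vanish for any subexponential $\gamma_n$, including $\gamma_n\equiv1$. ∎

## IV. Achievability

### A. One-shot Bound

The following form of approximate rejection sampling (cf. [18]) converts an $E_\gamma$ bound into a total variation bound.

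**Lemma 7.** *Let $\epsilon=E_\gamma(\pi\|P)$. From $M$ independent samples of $P$, one can select a sample whose distribution is within $2\epsilon+e^{-M/\gamma}$ of $\pi$ in total variation.*

*Proof.* Assume $\epsilon<1$. Accept a sample $y$ with probability $\min\{1,\pi(y)/(\gamma P(y))\}$, and select the first accepted sample, if there is one. By (1), each sample is accepted with probability $(1-\epsilon)/\gamma$. An accepted sample has distribution $\min\{\pi,\gamma P\}/(1-\epsilon)$, which is within $\epsilon$ of $\pi$. No sample is accepted with probability at most $e^{-(1-\epsilon)M/\gamma}$, which is at most $\epsilon+e^{-M/\gamma}$ by convexity. ∎

### B. Networks with One Source

**Theorem 8.** *If the network has exactly one source node, then $\mathcal C_{\rm str}=\mathcal C_{\rm emp}$.*

*Proof.* Call a link *informed* if its sender is the source node or has received an earlier informed link. Call a node informed if it is the source node or receives an informed link. Write $Y^n$ for the actions of the informed nodes and $Z^n$ for the other actions. In any code, $Z^n$ and the messages on uninformed links are functions of $\omega$ alone.

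Take the codes of Lemma 5, and abbreviate $P:=P_n$ and $\Pi:=\bar\pi^{\otimes n}$. The variables $X$ and $Z$ are independent under both $\pi_0$ and $\pi_1$, with the same source marginal. They are therefore independent under $\bar\pi$.

The new code uses its common randomness to draw $Z^n\sim\Pi_Z$, which the uninformed nodes output. It also draws $M=n^2$ independent seeds from the conditional law of the old $\omega$ given that value of $Z^n$. An arbitrary law is used if the value has probability zero under $P$.

The source node can compute the actions $Y^n$ that each seed would produce. Given $(X^n,Z^n)$, whose law is exactly $\Pi_{XZ}$, these candidates are i.i.d. with law $P_{Y|XZ}$. The source node selects one by Lemma 7, with target $\Pi_{Y|XZ}$ and $\gamma=n$. The informed nodes run the old code with the selected seed, and its index is attached to every informed message at a cost of $2\log n$ bits. A node that knows the index computes for itself the messages it would have received on uninformed links.

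The total variation error is at most $2E_n(\Pi\|\Pi_{XZ}P_{Y|XZ})+e^{-n}$. For fixed $\gamma$ and $n\ge\gamma$, Proposition 1 gives
$$E_n(\Pi\|\Pi_{XZ}P_{Y|XZ})\le E_\gamma(\Pi\|P)+\gamma E_{n/\gamma}(P\|\Pi).$$
The last term vanishes by (7) and (3). The first is asymptotically as small as desired by (8). Hence $(R+2\eta,\bar\pi)\in\mathcal C_{\rm str}$, and we let $\eta\downarrow0$. ∎

### C. The Remaining Networks

Two other cases satisfy condition 2) of Theorem 4.

First, suppose that no link leaves a source node. Take a code of length $k$ with expected joint type $\pi_1$, and let $t$ be uniform on $\{1,\dots,k\}$. The variable $U=(t,\omega,(X_r)_{r\ne t})$ is independent of $X_t$. Each action at time $t$ is a function of $U$ and the node's own component of $X_t$. Drawing $n$ independent copies of $U$ from the common randomness therefore produces $\pi_1^{\otimes n}$ exactly, without communication.

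Second, suppose that there are two source nodes and every link leaving one enters the other. This is essentially the setting of [5], and Appendix A gives the short adaptation.

## V. Converse

Suppose that a link goes from a source node, numbered 1, to node 2, and that a third node, numbered 3, is also a source. The rest of the network is arbitrary.

### A. The Target

Let $B_0,B_1,S$ be independent fair bits. Obtain $B_i'$ by replacing $B_i$ with the symbol "?" with probability $1/4$, independently for $i=0,1$. Node 1 observes $(B_0,B_1,S)$, and node 3 observes $(B_0',B_1')$.

Let tildes denote an independent copy of these variables. Under the target $\pi^*$, node 2 outputs $(\hat S,F,Y_0,Y_1)$ and node 3 outputs $(W_0',W_1')$, where
$$\hat S=S,\qquad F=S\tilde S,\qquad Y_i=B_i\oplus\tilde B_{i\oplus F},\qquad W_i'=\tilde B_i'.\tag{10}$$
All other sources and actions are constant. Let $R^*$ equal 2 on the chosen link and 0 on all other links.

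**Theorem 9.** *The pair $(R^*,\pi^*)$ belongs to $\mathcal C_{\rm emp}$ but not to $\mathcal C_{\rm str}$. Since $\mathcal C_{\rm str}$ is closed, $(R^*+\eta,\pi^*)\notin\mathcal C_{\rm str}$ for some $\eta>0$.*

For the first claim, group the times into pairs $\{t,r\}$ and let each time serve as the independent copy for the other. Node 1 sends $S_t$, $S_r$, and the two bits $B_{t,i}\oplus B_{r,i\oplus F}$, where $F=S_tS_r$. These four bits determine the actions of node 2 at both times. Node 3 exchanges its two observations. The joint type converges to $\pi^*$ by the law of large numbers.

For the rest of this section, assume for a contradiction that $(R^*,\pi^*)\in\mathcal C_{\rm str}$. Along some sequence $n\to\infty$ there are then codes with rates $R^*+o(1)$ and targets $\pi_n\to\pi^*$ such that $E_1(P_n\|\pi_n^{\otimes n})\to0$. We pass to subsequences freely.

### B. Reduction to Two Parties

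From now on, $B,S,F,\dots$ denote whole blocks. A *position* is a pair $a=(t,i)$, with time $t(a)=t$. There are $N=2n$ positions, and ${\rm avg}_a$ denotes the average over them. Define $W$ by
$$W_{t,i\oplus F_t}:=B_{t,i}\oplus Y_{t,i}.$$
Let $\mathcal E$ and $\mathcal E'$ be the sets of positions at which $B'$ and $W'$, respectively, equal "?".

*Almost all* means that the expected number of exceptions is $o(n)$. The set of exceptions then has entropy $o(n)$. Since the expected joint type tends to $\pi^*$, we have the following.

- **(P1)** $\hat S_t=S_t\ge F_t$ for almost all $t$, and $W_a'\in\{W_a,?\}$ for almost all $a$.
- **(P2)** $\mathbb E\sum_tF_t=n/4+o(n)$ and $\mathbb E|\mathcal E'|=N/4+o(n)$.
- **(P3)** The expected number of $a\in\mathcal E'$ such that both positions of time $t(a)$ lie in $\mathcal E$ is $N/64+o(n)$.

Let Bob be node 3, and let Alice simulate all other nodes. They exchange $o(n)$ bits. A *transcript* $K$ consists of $\omega$ and these bits, possibly followed by fresh public randomness and further messages of total entropy $o(n)$. The further messages may use private randomness. Every transcript has the following properties.

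- $I(B,S,\mathcal E;K)=o(n)$.
- $F,Y,W$ are functions of $(B,S,K)$, and $W'$ is a function of $(B',K)$.
- $S$ and $\mathcal E$ are independent given $(B,K)$. Indeed, the probability of a message sequence factors into a function of $(B,S)$ and a function of $(B,\mathcal E)$.

Moreover, $H(B,S|K)=3n-o(n)$, the actions of node 2 have entropy at most $2n+o(n)$ given $\omega$, and $H(S|\hat S)=o(n)$. Therefore
$$H(B|F,Y,K)\ge n-o(n).\tag{11}$$

Let $G_t$ count the symbols "?" among $B'_{t,0},B'_{t,1},W'_{t,0},W'_{t,1}$. Under $\pi^*$, the variables $F$ and $G$ are independent, with means $1/4$ and $1$ and variances $\sigma_F^2=3/16$ and $\sigma_G^2=3/4$. Define
$$T:=\frac1{\sqrt n}\sum_{t=1}^n\Big[\big(F_t-\tfrac14\big)(G_t-1)-\beta_n\Big],\tag{12}$$
where $\beta_n$ centers the summand under $\pi_n$.

**Lemma 10.** *There are a transcript and an event $\mathcal A$ determined by it such that $\mathbb P[\mathcal A]\to1$ and $\mathbb E[T^21_{\mathcal A}]\le\sigma_F^2\sigma_G^2+o(1)$.*

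*Proof.* By strong coordination and the central limit theorem, $T$ converges in law to $\mathcal N(0,\sigma_F^2\sigma_G^2)$. Fix $\delta>0$, and let the parties announce $(F_t,G_t)$ at $\lceil\delta n\rceil$ public i.i.d. uniform times. The resulting unbiased estimate $\hat T$ satisfies $\mathbb E(\hat T-T)^4=O(\delta^{-2})$.

Put $\mathcal A=\{|\hat T|\le1/\delta\}$. Then $\mathbb E[T^41_{\mathcal A}]$ is bounded in $n$, so uniform integrability gives $\limsup_n\mathbb E[T^21_{\mathcal A}]\le\sigma_F^2\sigma_G^2$. Also, $\limsup_n\mathbb P[\mathcal A^c]=O(\delta^2)$. Now let $\delta\downarrow0$ sufficiently slowly with $n$. ∎

### C. Structure of the Codes

We extend the transcript of Lemma 10 in stages. A *sample* is a pair $(a,W_a)$ announced by Alice, where $a$ is a fresh public uniform position. Let $O_u$ be as in Section II-B, and let $O_u^t$ be $O_u$ with both positions of time $t$ deleted. Fix a probability measure $\nu$ on $[0,1)$ that dominates half of Lebesgue measure and has an atom at every rational point.

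**Lemma 11.** *The transcript can be extended to a transcript $K$ with the following properties.*

1. *If $L$ consists of $J=o(n)$ further samples, then*
$$\int{\rm avg}_a\,I(W_a;L|K,O_u)\,\nu(du)\to0.\tag{13}$$
2. *$h_n(u):={\rm avg}_a\,H(W_a|K,O_u^{t(a)})\to1-u$ for every $u\in[0,1)$.*

*Proof.* Let $\Theta_n(m)$ be the value of $\int{\rm avg}_aH(W_a|K,O_u)\,\nu(du)$ after $m$ samples have been appended. It is nonincreasing in $m$. Along a subsequence, $\Theta_n(\lceil n/i\rceil)\to\theta_i$ for each integer $i\ge1$, and $\theta_i$ increases to a limit $\theta$.

Append $\lceil n/i_n\rceil$ samples, where $i_n\to\infty$ so slowly that $\Theta_n(\lceil n/i_n\rceil)\to\theta$. After $o(n)$ more samples the value is still at least $\theta_i-o(1)$ for each $i$. This proves (13). Since $A_u$ misses a given time with probability $(1-u)^2$, we also have
$${\rm avg}_a\,I(W_a;L|K,O_u^{t(a)})\to0\quad\text{for each rational }u<1.\tag{14}$$

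The functions $h_n$ are nonincreasing, so by Helly's theorem we may assume that $h_n\to h$ pointwise. We establish three facts about $h$.

*The function $h$ is concave on $(0,1)$.* Fix a rational $u^*<1$ and $J=o(n)$. Draw $J$ fresh uniform positions, and let $\Lambda$ consist of these positions and the set $A_{u^*}$. Let $Z$ list the values $W_a$ at those drawn positions whose time is missed by $A_{u^*}$. For rational $u\le u^*$,
$$H(Z|K,\Lambda,O_u)=J(1-u^*)^2h(u)+o(J).\tag{15}$$
The upper bound is subadditivity. The lower bound follows from the chain rule and (14), after conditioning each term on all earlier samples.

The left side of (15) also equals
$$H(Z|K,\Lambda)+H(B_{A_u}|Z,K,\Lambda,A_u)-H(B_{A_u}|K,\Lambda,A_u).$$
Given $\Lambda$, the set $A_u$ retains each element of $A_{u^*}$ independently with probability $u/u^*$. The middle term is therefore concave in $u$ by (4). The last entropy is within $I(B;K)$ of $Nu$. Choosing $J$ with $I(B;K)=o(J)$ proves concavity on the rationals, and monotonicity extends it to $(0,1)$.

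*We have $h(3/4)\le1/4$.* Take $u=u^*=3/4$ in (15). Apply Marton's inequality to $\mathcal E$ given $(B,S,K)$. It couples $A_{3/4}$, which remains independent of $(B,S,K)$, with the complement of $\mathcal E$ so that they agree at almost all positions. Then $H(B'|O_{3/4})=o(n)$, and we choose $J=o(n)$ so that this entropy is $o(J)$.

Conditioning additionally on $B'$ thus changes (15) by $o(J)$, and it reveals $W'$. By subadditivity, (P1) and (P3), the remaining entropy is at most $J/64+o(J)$. Hence $h(3/4)/16\le1/64$.

*We have $\int_0^1h\ge1/2$.* Integrating the first identity in (4) and dropping some conditioning gives
$$H(B|F,Y,K)\le\int_0^1\sum_{t,i}H(B_{t,i}|F_t,Y_t,K,O_u^t)\,du\le N\int_0^1h_n(u)\,du.$$
The last step holds because, given $(F_t,Y_t)$, the two bits $B_{t,i}$ are the two bits $W_{t,i}$ up to known flips and a known exchange. Now use (11).

Finally, let $-\lambda$ be the slope of a supporting line of $h$ at $3/4$. Nonnegativity of $h$ near $1$ gives $\lambda/4\le h(3/4)\le1/4$. Consequently,
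$$\tfrac12\le\int_0^1h\le h(\tfrac34)+\tfrac\lambda4\le\tfrac12.$$
Equality throughout forces $h(u)=1-u$ on $(0,1)$. Monotonicity then gives $h(0)=1$. ∎

The profile $1-u$ is that of a single source bit. The next lemma shows that nothing else can produce it.

**Lemma 12.** *The transcript can be extended so that it determines positions $p(a)$ and bits $c_a$ with $W_a=B_{p(a)}\oplus c_a$ for almost all $a$.*

*Proof.* See Appendix B. ∎

Fix this final transcript $K$. Call distinct times $t,r$ *partners* if $p$ maps the two positions of each bijectively onto those of the other. The partner pairs are disjoint and are determined by $K$.

By Marton's inequality given $(B,K)$, we can couple $S$ with $S^\circ$ and $\mathcal E$ with $\mathcal E^\circ$ so that each pair agrees at almost all coordinates. Here, for every value of $(B,K)$, the variables $S^\circ$ and $\mathcal E^\circ$ have the original product distributions.

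**Lemma 13.** *Almost all times $t$ have a partner $r$ and satisfy*
$$F_t=S_t^\circ S_r^\circ,\qquad G_t=\big|\mathcal E^\circ\cap(\{t,r\}\times\{0,1\})\big|.$$

*Proof.* *Step 1: $p(a)$ and $a$ have different times for almost all $a$.* Fix $u<1$ and use fresh labels for $O_u$. By Lemma 11, $W_a$ can be guessed from $(K,O_u^{t(a)})$ with average error at most $(1-u)/2+o(1)$. By (4) and (5), ${\rm avg}_sH(B_s|K,O_u^{t(s)})\to1$. If an expected fraction $\beta$ of the positions point to their own time, the average error is therefore at least $\beta/2-o(1)$. Letting $u\uparrow1$ gives $\beta=o(1)$.

*Step 2: the positions pair up.* Define $\sigma(t,i):=p(t,i\oplus F_t)$, and consider the graph with edges $\{a,\sigma(a)\}$. Given $(F,Y,K)$ and the exceptional set of Lemma 12, all the sums $B_a\oplus B_{\sigma(a)}$ are known. By (11), the expected number of components is at least $N/2-o(n)$.

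Call a position *good* if its component consists of two positions, at different times, that $\sigma$ exchanges. Apart from the $o(n)$ components containing an exception to Step 1, every component is either good or has size at least three. Hence almost all positions are good.

*Step 3: the times pair up.* Suppose both positions of $t$ are good, and write $p(t,0)=(r,j)$. Then $\sigma(t,F_t)=(r,j)$, so $(t,F_t)$ is the image under $p$ of a position of $r$. Suppose $(t,F_t\oplus1)$ is also such an image. Then $\sigma(r,j\oplus1)=(t,F_t\oplus1)$, and goodness forces $p(t,1)=(r,j\oplus1)$. In this case $t$ and $r$ are partners. Otherwise, $F_t$ is the index of the only position of $t$ that is such an image.

Thus, for almost all times without a partner, $F_t$ equals a bit determined by $K$. Since $F_t\le S_t^\circ$ for almost all $t$ and $S^\circ$ is independent of $K$, that bit is almost always zero.

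For partners $t,r$, write $p(t,i)=(r,i\oplus d_t)$ and $p(r,i)=(t,i\oplus d_r)$. Goodness implies $F_t\oplus F_r=d_t\oplus d_r$. The value $d_t\oplus d_r=1$ conflicts with $F\le S^\circ$ when $S_t^\circ=S_r^\circ=0$, an event of conditional probability $1/4$. So only $o(n)$ pairs have that value in expectation, and $F_t=F_r\le S_t^\circ S_r^\circ$ for almost all pairs.

Since $\mathbb E\sum_tF_t=n/4+o(n)$, almost all times must have partners, and the last inequality is almost always an equality.

*Step 4: the erasures follow the pairing.* On times with partners, $p$ is a permutation of the positions. Let $\mathcal D$ be the set of these positions $a$ with $p(a)\in\mathcal E$ and $a\notin\mathcal E'$. Bob knows $\mathcal D$, and by (P1) he knows $B_{p(a)}$ on $\mathcal D$ up to $o(n)$ errors. Therefore
$$N/4-o(n)\le H(B|B',K)\le\mathbb E|\mathcal E|-\mathbb E|\mathcal D|+o(n),$$
so $\mathbb E|\mathcal D|=o(n)$. By (P2), it follows that for almost all $a$ we have $a\in\mathcal E'$ if and only if $p(a)\in\mathcal E$. This gives the formula for $G_t$. ∎

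### D. Proof of Theorem 9

Condition on $(B,K)$. The vectors $F$ and $G$ are then independent. Let $\Sigma_F,\Sigma_G$ be their covariance matrices. The part of (12) that is bilinear in the centered vectors is orthogonal to the rest, so
$$n\,{\rm Var}(T|B,K)\ge{\rm tr}(\Sigma_F\Sigma_G).$$

Let $m$ be the number of partner pairs, and let $\Delta$ be the $n\times m$ incidence matrix of times and pairs. Let $\xi,\zeta\in\mathbb R^m$ be the standardized versions of the two pair variables in Lemma 13. Each has mean zero and identity covariance.

By Lemma 13 and Markov's inequality, the following holds for $(B,K)$ in a set of probability tending to one: $m=n/2-o(n)$, and
$$\mathbb E\big\|F-\tfrac14\mathbf 1-\sigma_F\Delta\xi\big\|^2=o(n),\qquad\mathbb E\big\|G-\mathbf 1-\sigma_G\Delta\zeta\big\|^2=o(n).$$
Put $M_F={\rm Cov}(F,\xi)$ and $M_G={\rm Cov}(G,\zeta)$. Bessel's inequality gives $\Sigma_F\succeq M_FM_F^{\sf T}$ and $\|M_F-\sigma_F\Delta\|^2=o(n)$, and likewise for $G$. Since $\|\Delta\|^2=2m$,
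$${\rm tr}(\Sigma_F\Sigma_G)\ge\|M_F^{\sf T}M_G\|^2\ge\frac{({\rm tr}\,M_F^{\sf T}M_G)^2}{m}=2n\sigma_F^2\sigma_G^2+o(n).$$

The event $\mathcal A$ of Lemma 10 is determined by $K$. Hence
$$\mathbb E[T^21_{\mathcal A}]\ge\mathbb E[1_{\mathcal A}{\rm Var}(T|B,K)]\ge2\sigma_F^2\sigma_G^2-o(1),$$
which contradicts Lemma 10. This proves Theorem 9 and completes the proof of Theorem 4. ∎

**Remark 14.** As in [5], we allow source nodes to act. The positive results also cover the convention of [1], in which they do not. Under that convention, Theorem 9 applies whenever two links with four distinct endpoints lead from source nodes to non-source nodes. Node 3 forwards its action over the second link at rate $\log9$, and Bob simulates both ends of that link.

## VI. Conclusion and Future Work

Empirical coordination always yields approximation of a nearby product target with bounded relative entropy, and hence in $E_{\gamma_n}$ for every diverging $\gamma_n$. Whether this can always be improved to total variation depends only on the placement of the sources and links. A single source node can make the improvement because it can compute every action. With two sources, the rate constraints may force fluctuations that $o(n)$ bits of interaction cannot remove.

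Three questions remain. The gap $\eta$ in Theorem 9 comes from a compactness argument and is not explicit. We have not classified the networks for a fixed $\gamma>1$. Finally, prescribing which nodes may act gives a finer classification problem, which we leave open even for two encoders and one acting decoder.

## Appendix A: Two Communicating Sources

We use the following one-round case of [5, Theorem 1]. Let two nodes observe i.i.d. copies of $A$ and $A'$, and let $U-A-A'$ be a Markov chain on finite alphabets. Suppose they share unlimited common randomness and the first sends one message at a rate above $I(U;A|A')$. Then they can output $U^n$ and $\hat U^n$ such that $(A^n,A'^n,U^n,\hat U^n)$ is within $o(1)$ in total variation of $n$ independent copies of $(A,A',U,U)$.

Let the sources be $X_1$ and $X_2$. The messages and actions of the other nodes depend only on $\omega$, so their links can be deleted. Take a $(k,R+\eta)$-code with expected joint type $\pi_1$ near $\pi$, and call its messages $M_1,\dots,M_L$. We may take $\omega$ finite, since there are finitely many deterministic codes of this size. Following Kaspi [19] and [5], let $t$ be uniform and set
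$$U_0=(t,\omega,X_1^{t-1},X_{2,t+1}^k),\qquad U_\ell=M_\ell.$$
Then $U_0$ is independent of $(X_{1t},X_{2t})$.

The two source blocks are conditionally independent given $\omega$, any initial segment of the messages, and at least one source symbol from each time. If node 1 sends $M_\ell$, this gives the Markov chain $U_\ell-(U_0^{\ell-1},X_{1t})-X_{2t}$. Together with the chain rule, it also gives
$$I(U_\ell;X_{1t}|U_0^{\ell-1},X_{2t})=\tfrac1kI(M_\ell;X_1^k|\omega,M^{\ell-1},X_2^k)\le R_\ell+\eta.$$
The case of node 2 is symmetric, with time reversed. For the same reason, each source node's action at time $t$ is conditionally independent of the other's source symbol and action at that time, given $U_0^L$ and its own symbol. The remaining actions are functions of $U_0$.

Draw $n$ copies of $U_0$ from the common randomness, and synthesize $U_1,\dots,U_L$ successively by the quoted result. Then generate the actions locally. The total variation errors add, so $(R+2\eta,\pi_1)\in\mathcal C_{\rm str}$. Taking closures completes the proof. ∎

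## Appendix B: Proof of Lemma 12

Write $w_a=(-1)^{W_a}$ and $b_s=(-1)^{B_s}$. One minus the entropy of a random sign with mean $x$ is
$$\phi(x)=\sum_{k\ge1}\frac{x^{2k}}{2k(2k-1)\ln2}.$$
The coefficients sum to one. With $\kappa=1/(2\ln2)<1$, we have for $x,\lambda\in[-1,1]$
$$\kappa x^2\le\phi(x)\le\psi(x):=\kappa x^2+(1-\kappa)x^4,\qquad\phi(\lambda x)\ge\phi(\lambda)\phi(x),$$
where the last inequality is Chebyshev's sum inequality.

Let $K$ be the transcript of Lemma 11. Fix $\lambda\in(0,1)$ and $u\in(0,1/4)$, and choose $J=o(n)$ with $1+I(B;K)=o(J)$. Implied constants may depend on $\lambda$ and $u$, except in $O_\lambda(\cdot)$, where they depend only on $\lambda$.

Alice announces noisy samples $V_j=\epsilon_jw_{a_j}$ for $j\le J$. The positions $a_j$ are public and uniform, and the $\epsilon_j$ are private i.i.d. signs with mean $\lambda$. Let $K_j$ consist of $K$ and the first $j$ noisy samples. Let $v$ be public and uniform on $[u,2u]$, and put $\mathcal G_j=(K_j,v,O_v)$.

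Given $\mathcal G_j$, let $m_a$ and $\mu_s$ be the means of $w_a$ and $b_s$. Let $\Sigma_w$ and $\Sigma_b$ be the covariance matrices, let $\Omega$ be the off-diagonal part of $\Sigma_b$, and let $C_{as}={\rm Cov}(w_a,b_s)$. Define
$$\Phi_j:=\mathbb E\sum_{s\notin A_v}\phi(\mu_s)=\mathbb E\big[(1-v)\Psi_{K_j}'(v)\big].$$

*Step 1: growth of $\Phi_j$.* By (5), $\Phi_0=o(J)$ and $\Phi_j=O(J)$ for all $j\le J$. Lemma 11, with (13) at the point $0$, gives $H(V_j|K_{j-1},a_j)\ge1-o(1)$ uniformly in $j$. The inequality $\phi(\lambda x)\ge\phi(\lambda)\phi(x)$ gives
$$H(V_j|K_{j-1},a_j,O_u)\le1-\phi(\lambda)(1-h_n(u)).$$
By the chain rule, $\Psi_{K_J}(u)\ge J\phi(\lambda)u-o(J)$. Convexity and (5) then yield
$$\Phi_J\ge(1-2u)\phi(\lambda)J-o(J).\tag{16}$$

*Step 2: covariance bounds.* From now on, $j$ is public and uniform on $\{0,\dots,J-1\}$. Suppose the next noisy sample is $V$, at position $a$. It changes the conditional mean of any coordinate $g$ of $w$ or $b$ by
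$$\theta\,{\rm Cov}(g,w_a),\qquad\theta=\frac{\lambda V}{1+\lambda m_aV}.\tag{17}$$
Here $\lambda/2\le|\theta|\le1/(1-\lambda)$, and $|\theta|\le1$ if $|m_a|\le1-\lambda$.

Noisy samples are degraded versions of samples. By (13) and Pinsker's inequality, the mean square change of $m_a$ over all $J$ steps is $o(1)$ on average over $a$. Orthogonality of martingale increments and (17) give the first bound in
$$\mathbb E\|\Sigma_w\|^2=o(N^2/J),\qquad\mathbb E\|\Omega\|^2=O(J).\tag{18}$$
The second follows from Pinsker's inequality, (4), and $\int_u^{2u}\Psi_{K_j}''\le\Psi_{K_j}'(2u)=O(J)$.

Also, by (13),
$${\rm avg}_aH(W_a|\mathcal G_j)\ge(1-2u)^2h_n(2u)-o(1)=(1-2u)^3-o(1).$$
Hence the expected fraction of positions with $|m_a|>1-\lambda$ is at most $O_\lambda(u)+o(1)$.

*Step 3: an approximate Bessel inequality.* A cross-covariance matrix factors as $C=\Sigma_w^{1/2}M\Sigma_b^{1/2}$ with $M$ a contraction. Thus $\|C\|^2={\rm tr}(M^{\sf T}\Sigma_wM\Sigma_b)$, which gives
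$$\|C\|^2\le{\rm tr}\,\Sigma_w+\|\Sigma_w\|\|\Omega\|,\qquad\|C\|^2\le\|\Sigma_w\|\|\Sigma_b\|.$$
Both bounds also apply to subvectors. Apply the first to the rows with $\sum_sC_{as}^2>1$. By (18) and the Cauchy–Schwarz inequality,
$$\mathbb E\,{\rm avg}_a\Big[\sum_sC_{as}^2-1\Big]^+=o(1).\tag{19}$$

Next fix $\delta>0$, and apply the second bound to the columns $s\notin A_v$ with $|\mu_s|>\delta$. Their expected number is $O(J/\delta^2)$, because $\Phi_j=O(J)$. By (18), they contribute $o(N)$ to $\mathbb E\|C\|^2$. The columns in $A_v$ vanish. Since $\delta$ is arbitrary, (19) implies
$$\mathbb E\,{\rm avg}_a\sum_s|\mu_s|C_{as}^2=o(1).\tag{20}$$

*Step 4: each row is concentrated on one entry.* For $|\mu|\le1$ and $|x|\le2$,
$$\psi(\mu+x)-\psi(\mu)-\psi'(\mu)x\le\psi(x)+14|\mu|x^2.$$
Apply this to the martingale increments $x=\theta C_{as}$ of $\mu_s$, and sum over $s\notin A_v$ and over the $J$ steps. The expected sum $\sum_{s\notin A_v}\psi(\mu_s)$ starts at $o(J)$ and ends at no less than $\Phi_J$.

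By (20), the terms $14|\mu|x^2$ contribute $o(1)$ per step. By (19) and Step 2, the rows with $|m_a|>1-\lambda$ contribute at most $O_\lambda(u)+o(1)$ per step. In all other rows $|\theta|\le1$. Therefore (16) and (19) give
$$(1-2u)\phi(\lambda)\le\kappa+(1-\kappa)\,\mathbb E\,{\rm avg}_a\max_sC_{as}^2+O_\lambda(u)+o(1).$$
Taking $\lambda$ close to $1$ and then $u$ small makes $\mathbb E\,{\rm avg}_a\max_s|C_{as}|$ as close to $1$ as desired.

Let $p(a)$ attain the maximum, and let $(-1)^{c_a}$ be the sign of $C_{a,p(a)}$. Since $C_{as}^2\le(1-m_a^2)(1-\mu_s^2)\le(1-|m_a\mu_s|)^2$, we have $|m_a\mu_s|\le1-|C_{as}|$. It follows that
$$\mathbb P\big[W_a\ne B_{p(a)}\oplus c_a\,\big|\,\mathcal G_j\big]\le1-|C_{a,p(a)}|.$$

Alice can make $\mathcal G_j$ public with at most $2uN+J$ additional bits in expectation. Letting $\lambda\uparrow1$ and $u\downarrow0$ sufficiently slowly with $n$ gives the required transcript. ∎
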